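\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Lth}{{\mathbb L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Sch}{{\mathrm{Sch}}}
\newcommand{\Mod}{{\mathrm{Mod}}}
\newcommand{\tw}{{\mathrm{tw}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Mapping class groups]{Mapping class group C*-algebras as \\ compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplication by a length function $\Lth$ on a group $\Gamma$ is a Dirac operator for $C^*_r(\Gamma)$, and so gives Connes' metric on the state space. We prove that this metric induces the weak-$*$ topology when $\Gamma$ is the mapping class group of a surface of finite type and $\Lth$ comes from the Bestvina--Bromberg--Fujiwara action on a product of hyperbolic spaces. This length is bi-Lipschitz equivalent to word length. The same conclusion holds for the length given by the largest subsurface projection, and for subgroups of finite index. It follows from a Gagliardo--Nirenberg inequality on $C^*_r(\Gamma)$ that strengthens the rapid decay property.
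\end{abstract}

\maketitle

\section{Introduction}

Connes \cite{Cn} observed that a proper length function on a discrete group gives a spectral triple, and with it a metric on the state space of the reduced group C*-algebra. Rieffel \cite{R1, R3} singled out the case in which this metric induces the weak-$*$ topology, and called the resulting structure a compact quantum metric space. The property holds for word lengths on $\bZ^d$ \cite{R2}, on hyperbolic groups \cite{OR}, and on groups of polynomial growth \cite{CR}. Christ and Rieffel \cite{CR} asked what happens for other classes of groups, and in particular for groups with rapid decay.

There has been some recent progress. Austad \cite{Au} treated weakly geodesic hyperbolic lengths on hyperbolic groups. Austad and Kyed \cite{AK} showed that the property passes to direct products with finite, abelian and infinite dihedral groups. Klisse \cite{Kl} found that it fails for word lengths on $(\bZ/2\bZ)\wr\mathbb F_2$. These positive results involve at most one hyperbolic direction at a time.

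In this paper we establish the property for mapping class groups, with length functions that come from their geometry. Mapping class groups have rapid decay \cite{BM}. They are assembled from infinitely many hyperbolic graphs, which are not locally finite and many of which can vary independently. To our knowledge the property has not previously been established for any of their standard geometric lengths, apart from the virtually free cases.

Let $\Gamma$ be a countable group, let $c_c$ be its convolution algebra of finitely supported functions, and let $\lambda$ be the left regular representation on $\ell^2(\Gamma)$. A \emph{length function} $\Lth:\Gamma\to[0,\infty)$ is subadditive, is invariant under inversion, and vanishes exactly at $e$. It is \emph{proper} if its balls are finite. Let $D$ be the operator of multiplication by $\Lth$, and put
\[
L_D(f)=\|[D,\lambda_f]\|\qquad(f\in c_c).
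\]
The seminorm $L_D$ is a \emph{Lip-norm} if the metric
\[
\rho(\omega,\omega')=\sup\{|\omega(\lambda_f)-\omega'(\lambda_f)|: L_D(f)\le1\}
\]
induces the weak-$*$ topology on the state space of $C^*_r(\Gamma)$.

From now on $S$ is a connected orientable surface of genus $g$ with $n$ punctures, with $\xi=3g-3+n\ge1$, and $\Gamma$ is a subgroup of finite index in the mapping class group $\Mod(S)$. A \emph{domain} is the isotopy class of a connected essential subsurface other than a pair of pants. We include $S$ and the essential annuli. Each domain $W$ has a curve graph $\cC(W)$ and a subsurface projection $\pi_W$ \cite{MM2}. We fix a complete marking $\mu$ and write $\pi_W(x)=\pi_W(x\mu)$ for $x\in\Gamma$. We write $d_W(a,b)$ for the diameter of $\pi_W(a)\cup\pi_W(b)$.

Our proof needs only the following property of the length function. It says that the distance from a point of any one curve graph can be read off from two distance functions on the group.

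\begin{defn}\label{detect}
A proper length function $\Lth$ on $\Gamma$ \emph{detects subsurfaces} if there are a constant $C_0$ and, for each domain $W$, a function $V_W:\Gamma\to\bR$ invariant under the stabilizer of $W$, with the following property. For every vertex $p$ of $\cC(W)$ and every finite set $E\subset\Gamma$ there are $g_1,g_2\in\Gamma$ and $c_1,c_2\in\bR$ such that
\[
\Big|\max_{i=1,2}\big(\Lth(g_i^{-1}x)+c_i\big)-d_W(p,x)-V_W(x)\Big|\le C_0\quad\text{for all }x\in E.
\]
\end{defn}

Bestvina, Bromberg and Fujiwara \cite{BBF} construct an action of $\Mod(S)$ on a finite product $X=X_1\times\dots\times X_k$ of hyperbolic spaces, whose orbit maps are quasi-isometric embeddings. The construction depends on a parameter $K$, which may be any sufficiently large number. Let $d_q$ be the $\ell^q$ product metric on $X$.

\begin{prop}\label{examples}
The following formulas, for $x\ne e$, define length functions on $\Gamma$ that detect subsurfaces.
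\begin{enumerate}
\item $\Lth(x)=1+d_q(o,xo)$, where $o\in X$, $1<q\le\infty$, and $K$ is sufficiently large. This length is bi-Lipschitz equivalent to word length.
\item $\Lth(x)=1+\sup_W d_W(e,x)$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:lengths}. The summand $1$ only ensures that $\Lth(x)>0$, since Definition~\ref{detect} is unaffected by bounded changes of $\Lth$. Our main result is:

\begin{thm}\label{main}
Let $\Gamma$ have finite index in $\Mod(S)$, and let $\Lth$ be a length function on $\Gamma$ that detects subsurfaces. Then $L_D$ is a Lip-norm on $C^*_r(\Gamma)$. In particular this holds for the lengths in Proposition~\ref{examples}.
\end{thm}

We use the following criterion, a consequence of proposition~1.3 of \cite{OR}.

\begin{prop}\label{criterion}
The seminorm $L_D$ is a Lip-norm exactly when the set $\{\lambda_f: f\in c_c,\ f(e)=0,\ L_D(f)\le1\}$ is totally bounded in operator norm.
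\end{prop}

What we actually prove is a quantitative statement, of Gagliardo--Nirenberg type.

\begin{thm}\label{GN}
Under the hypotheses of Theorem~\ref{main} there are $C<\infty$ and $\theta\in(0,1)$, with $\theta$ depending only on $\xi$, such that
\[
\|\lambda_f\|\le C\big(\|f\|_2+L_D(f)^{1-\theta}\,\|f\|_2^{\theta}\big)\quad\text{for all }f\in c_c .
\]
\end{thm}

Theorem~\ref{main} follows at once. Indeed $\|\Lth f\|_2=\|[D,\lambda_f]\delta_e\|\le L_D(f)$, and $\Lth$ is proper. So the set of $f$ with $f(e)=0$ and $L_D(f)\le1$ is totally bounded in $\ell^2$. Theorem~\ref{GN}, applied to differences, shows that $\lambda$ is uniformly continuous on this set, and Proposition~\ref{criterion} applies.

If $f$ is supported where $\Lth\le r$, then Bernstein's inequality gives $L_D(f)\le r\|\lambda_f\|$. Hence Theorem~\ref{GN} implies $\|\lambda_f\|\le C(1+r)^{1/\theta}\|f\|_2$, which is the rapid decay theorem of Behrstock and Minsky \cite{BM}. Rapid decay by itself gives Lip-norms built from commutators of high order \cite{AC}. The point here is that one commutator is enough, however large the surface.

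The proof differs from those in \cite{OR} and \cite{CR} in that we do not decompose $\lambda_f$. We estimate the trace of $h^3$, which is a sum over triangles in $\Gamma$. Each triangle has a central curve. When the three vertices are at unequal distances from that curve, the commutator bound gives a gain at one of them. The remaining triangles are governed by operators invariant under the stabilizer of a curve, to which we apply induction. De Giorgi's iteration \cite{DG} turns the resulting cubic inequality into a bound on the operator norm. Some use of the trace is to be expected, since the matricial version of the Lip-norm property already fails for a free group \cite{AK}.

We borrow several ideas. The basic commutator estimate is proposition~2.1 of \cite{CR}. Moving the base point to infinity goes back to \cite{R2}, and is related to the geodesic cancellation of \cite{AK}. Our tight curves are modelled on the weak tight geodesics of Watanabe \cite{Wa}, which extend work of Masur--Minsky \cite{MM2} and Bowditch \cite{Bo}. Finite sets of such curves were used by Bell and Fujiwara \cite{BF} to bound asymptotic dimension. The passage from finite sets to Schur multipliers comes from Ozawa \cite{Oz}. Estimating a triple product from the most favourable vertex is in the spirit of Cotlar's identity, as used for free groups by Mei and Ricard \cite{MR}.

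We have not been able to treat word lengths themselves, or the case $q=1$ of Proposition~\ref{examples}. Bi-Lipschitz equivalent lengths need not give equivalent seminorms $L_D$, so these cases do not follow from our theorem.

Below, $C$ and the bounds implicit in $O(1)$ depend only on $S$, $\Gamma$, $\mu$, $\Lth$ and on auxiliary functions that are fixed once and for all. In particular they do not depend on the domains or multicurves under consideration.

\section{A localized inequality}\label{sec:local}

We identify operators on $\ell^2(\Gamma)$ with their kernels. The unitary induced by $x\mapsto x^{-1}$ commutes with $D$ and carries $\lambda_f$ to the left-invariant kernel
\[
T_f(x,y)=f(x^{-1}y),
\]
so we work with $T_f$. Let $\cK$ be the $*$-algebra of bounded kernels $T$ such that $x^{-1}y$ takes only finitely many values on the support of $T$. Let $D_g$ denote the function $x\mapsto\Lth(g^{-1}x)$, and also the operator of multiplication by it. For $T\in\cK$ put
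\[
\Lambda(T)=\|T\|+\sup_{g\in\Gamma}\|[D_g,T]\| .
\]
This is finite, because $|D_g(x)-D_g(y)|\le\Lth(x^{-1}y)$. Left invariance gives $\Lambda(T_f)=\|\lambda_f\|+L_D(f)$.

We write $m\circ T$ for the entrywise product of kernels, and $\|m\|_\Sch$ for the norm of the Schur multiplier $T\mapsto m\circ T$. This norm is submultiplicative. A kernel $a(y)b(z)$ has Schur norm at most $\|a\|_\infty\|b\|_\infty$. By Fourier inversion, if $G$ is a Schwartz function on $\bR$ or $\bR^2$, then $G(a(y)-b(z))$, respectively $G(a(y),b(z))$, has Schur norm bounded independently of the real functions $a$ and $b$. Since $[D_g,m\circ T]=m\circ[D_g,T]$, we have
\begin{equation}\label{schurlambda}
\Lambda(m\circ T)\le\|m\|_\Sch\,\Lambda(T).
\end{equation}

\begin{lem}\label{schur}
\begin{enumerate}
\item Let $\Omega_I\subset\Gamma$ be sets such that each point lies in at most $N$ of them. If $T_I$ is supported on $\Omega_I\times\Omega_I$, then $\|\sum_IT_I\|\le N\sup_I\|T_I\|$. The same holds for Schur norms.
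\item Let $F(y)$, for $y\in\Gamma$, be sets with at most $N$ elements. Then the indicator function of $\{(y,z):F(y)\cap F(z)=\emptyset\}$ has Schur norm at most $2^N$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part follows from the Cauchy--Schwarz inequality, since $\sum_I\|\one_{\Omega_I}\zeta\|^2\le N\|\zeta\|^2$. The function in the second part equals $\sum_I(-1)^{|I|}\one[I\subset F(y)]\,\one[I\subset F(z)]$, where $I$ runs over all finite sets, so the first part applies.
\end{proof}

Call $\phi:\Gamma\to\bR$ \emph{admissible} if on every finite set it lies within $C$ of the maximum of two functions of the form $D_g+c$. By Definition~\ref{detect}, the functions $d_W(p,\cdot)+V_W$ are admissible.

\begin{prop}\label{gain}
Let $\phi$ be admissible, $T\in\cK$ and $j>0$. If $m$ is supported where $j/4\le|\phi(y)-\phi(z)|\le5j$, then
\[
\|m\circ T\|\le Cj^{-1}\|m\|_\Sch\,\Lambda(T).
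\]
\end{prop}

\begin{proof}
Let $b=D_g+c$. If $b(y)\ge s+j$ and $b(z)\le s$, then
\[
\frac1{b(y)-b(z)}=\int_0^\infty e^{-u(b(y)-s)}e^{u(b(z)-s)}\,du .
\]
Thus $\|\one_{b\ge s+j}\,T\,\one_{b\le s}\|\le\Lambda(T)/j$, as in proposition~2.1 of \cite{CR}.

Now restrict to a finite set, on which $\phi$ is within $C$ of $\max(b_1,b_2)$. Where $\phi\le s$, both $b_i$ are at most $s+C$. Where $\phi\ge s+j$, one of them is at least $s+j-C$. Splitting the rows into two sets accordingly, and using $\|T\|\le\Lambda(T)$ when $j\le4C$, we get
\begin{equation}\label{corner}
\|\one_{\phi\ge s+j}\,T\,\one_{\phi\le s}\|\le C\Lambda(T)/j .
\end{equation}
The bound does not depend on the finite set, so it holds on $\Gamma$. It also holds for $T^*$.

Let $P_a$ be the projection onto $\{aj/8\le\phi<(a+1)j/8\}$. Then $m\circ T=m\circ T'$, where $T'$ is the sum of the $P_aTP_{a'}$ with $2\le|a-a'|\le41$. This is a sum of boundedly many block diagonals. Each has norm at most $C\Lambda(T)/j$ by \eqref{corner}.
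\end{proof}

\section{Cutoff functions from tight curves}\label{sec:tight}

A curve \emph{cuts} a domain $U$ if its projection to $U$ is nonempty. Markings, and hence elements of $\Gamma$, project to every domain. Two distinct domains are nested, disjoint, or overlapping. For an annulus, $\partial U$ denotes the core curve. We use the following known facts, in which $M$ is a constant.

\begin{enumerate}
\item[(G1)] \cite{MM1, MM2} The graphs $\cC(U)$ are uniformly hyperbolic. Projections of multicurves and markings have diameter at most $M$, and $\pi_U(\Gamma)$ is $M$-dense. If $U\subsetneq U'$, $a$ is a marking, and $v\in\pi_{U'}(a)$ cuts $U$, then $d_U(v,a)\le M$.
\item[(G2)] (Bounded geodesic image \cite{MM2}.) Let $U\subsetneq U'$, and let $a,b$ be markings or curves cutting $U$. If $d_U(a,b)>M$, then $\partial U$ lies within $M$ of every geodesic in $\cC(U')$ from $\pi_{U'}(a)$ to $\pi_{U'}(b)$. A vertex of $\cC(U')$ farther than $M$ from $\partial U$ cuts $U$.
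\item[(G3)] (Behrstock's inequality \cite{Be}.) Let $U$ and $U'$ overlap, and let $a$ be a marking or a curve cutting $U$. If $d_U(a,\partial U')>M$, then $a$ cuts $U'$ and $d_{U'}(a,\partial U)\le M$.
\item[(G4)] (\cite[theorem 3.2]{BM}.) For any three markings there is a marking whose projection to every $\cC(U)$ lies within $M$ of the three sides of the triangle formed by their projections.
\item[(G5)] (\cite[theorem 1.5]{Wa}, with $k=3$.) Let $W$ be a non-annular domain and $A$ a set of vertices of $\cC(W)$. Suppose that for each $U\subseteq W$ the projections to $U$ of the members of $A$ lie in the union of two balls of radius $K$. Then $|A|$ is bounded in terms of $K$ and $S$.
\end{enumerate}

For the rest of this section $W$ is a non-annular domain. A \emph{curve} is a vertex of $\cC(W)$, and a \emph{proper} domain is a domain $U\subsetneq W$, possibly the annulus about a curve. We write $d=d_W$, and $[a,b]$ for a geodesic in $\cC(W)$ between the projections of $a$ and $b$. The Gromov product
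\[
(a|b)_v=\tfrac12\big(d(a,v)+d(b,v)-d(a,b)\big)
\]
is the distance from $v$ to $[a,b]$, up to $O(1)$.

\begin{defn}
A curve $v$ is \emph{$K$-tight} for $y,z\in\Gamma$ if $(y|z)_v\le K$ and
\[
\min\big(d_U(v,y),\,d_U(v,z)\big)\le K
\]
for every proper domain $U$ cut by $v$.
\end{defn}

The $K$-tight curves $v$ with $r\le d(y,v)\le r+1$ lie in a ball of radius $O(K+1)$. So (G5) gives:

\begin{lem}\label{few}
For all $y,z\in\Gamma$ and $r\in\bR$, the number of $K$-tight curves $v$ for $y,z$ with $r\le d(y,v)\le r+1$ is bounded in terms of $K$ and $S$.
\end{lem}

Although tight curves are scarce, the three sides of a triangle always share one.

\begin{prop}\label{center}
There is $K_1\ge2M$ such that for any $x,y,z\in\Gamma$ some curve is $K_1$-tight for each of the three pairs.
\end{prop}

\begin{proof}
It suffices to find a curve $v$ within $O(1)$ of the three sides in $\cC(W)$ such that, in each proper domain cut by $v$, two of $x,y,z$ project within $O(1)$ of $v$. Call a proper domain \emph{wide} if the three distances between the projections of $x,y,z$ to it all exceed $2M$.

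Suppose no domain is wide. Let $a$ be the marking given by (G4), and take $v\in\pi_W(a)$. If $v$ cuts a proper domain $U$, then two of the three points are within $2M$ of each other in $\cC(U)$. Both are then close to $\pi_U(a)$, and hence to $\pi_U(v)$ by (G1).

Otherwise let $U_0$ be a maximal wide domain, and let $v$ be a component of $\partial U_0$ that is not peripheral in $W$. By (G2), $v$ is close to all three sides. A proper domain $U$ cut by $v$ either strictly contains $U_0$ or overlaps it. In the first case $U$ is not wide, so two of the points are within $2M$ of each other in $\cC(U)$. By (G2), $\pi_U(v)$ is close to a geodesic between them. In the second case at most one of the three points projects within $M$ of $\partial U$ in $\cC(U_0)$. By (G3) the other two project within $M$ of $v$ in $\cC(U)$.
\end{proof}

Next we record, by means of a finite set, the direction in which a geodesic leaves a curve.

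\begin{lem}\label{germ}
There is a constant $R$, and for each curve $p$, each $y\in\Gamma$ and each $r\ge R$ there is a set $G(p,y,r)$ of at most $C$ curves, such that
\[
(y|z)_p\ge r+R\ \Longrightarrow\ G(p,y,r)\cap G(p,z,r)\ne\emptyset\ \Longrightarrow\ (y|z)_p\ge r-R .
\]
These sets are equivariant under the stabilizer of $W$.
\end{lem}

\begin{proof}
We choose $K\ge K_1+M$ large, and then $R$ large in terms of $K$. Let $G(p,y,r)$ consist of the curves $u$ such that
\begin{itemize}
\item $|d(p,u)-r|\le K$ and $(p|y)_u\le K$;
\item for each proper domain $U$ cut by $u$, either $d_U(u,y)\le K$, or $p$ cuts $U$ and $d_U(u,p)\le K$.
\end{itemize}
The size of this set is bounded by (G5). The second implication follows from the first condition and hyperbolicity.

Suppose $(y|z)_p\ge r+R$. Choose $x,w\in\Gamma$ projecting within $M$ of $p$ and of the point of $[p,y]$ at distance $r$ from $p$, respectively. Proposition~\ref{center}, applied to $x,y,w$, gives a curve $u$ that is $K_1$-tight for $x,y$ and lies within $O(1)$ of that point. If $K$ is large, $u$ satisfies the first condition for both $y$ and $z$.

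Let $y'$ be $y$ or $z$, and suppose that $u$ cuts a proper domain $U$ with $d_U(u,y')>K$. By (G2), $\partial U$ is close to $[u,y']$, and so is at distance at least $R-O(1)$ from $p$. Hence $p$ cuts $U$, and $d_U(p,x)\le M$. If $d_U(u,p)\le M$ we are done. If not, $\partial U$ is close to $[p,u]$, and so is at distance at least $R-O(1)$ from $[y,z]$. Thus $d_U(y,z)\le M$, and $d_U(u,y)>K-M\ge K_1$. Tightness gives $d_U(u,x)\le K_1$, whence $d_U(u,p)\le K$. So $u$ lies in both sets.
\end{proof}

We can now construct the cutoff functions. They show that tightness of a given curve is, up to a change of constant, a Schur multiplier.

\begin{prop}\label{kappa}
There are a constant $K_2$ and symmetric functions $\kappa_v:\Gamma\times\Gamma\to\{0,1\}$, indexed by the curves $v$, such that $\|\kappa_v\|_\Sch\le C$ and
\[
v\text{ is $K_1$-tight for }y,z\ \Longrightarrow\ \kappa_v(y,z)=1\ \Longrightarrow\ v\text{ is $K_2$-tight for }y,z .
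\]
Moreover $\kappa_{gv}(gy,gz)=\kappa_v(y,z)$ whenever $g$ stabilizes $W$.
\end{prop}

\begin{proof}
Put $r_0=R+K_1+1$ and $K_2=r_0+R$, and let $K_3$ be a sufficiently large constant. Let $F(v,y)$ be the set of proper domains $U$ cut by $v$ such that
\[
d_U(v,y)>K_1,\qquad d_{U'}(\partial U,v)\le K_3\ \text{ whenever }U\subsetneq U'\subseteq W .
\]

We claim that $|F(v,y)|\le C$. Let $U\in F(v,y)$, let $u$ be a component of $\partial U$ that is not peripheral in $W$, and let $U'\subseteq W$ be cut by $u$. If $U\subsetneq U'$, then $d_{U'}(u,v)\le K_3$. Otherwise $U'$ overlaps $U$. Since $d_U(v,y)>2M$, one of $v$ and $y$ is farther than $M$ from $\partial U'$ in $\cC(U)$. By (G3) it is within $M$ of $u$ in $\cC(U')$. So (G5) bounds the number of such curves $u$. A proper domain is determined up to bounded ambiguity by its non-peripheral boundary curves, and the claim follows.

Set $\kappa_v(y,z)=1$ if
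\[
G(v,y,r_0)\cap G(v,z,r_0)=\emptyset\quad\text{and}\quad F(v,y)\cap F(v,z)=\emptyset,
\]
and $\kappa_v(y,z)=0$ otherwise. Equivariance is clear, and Lemma~\ref{schur} bounds the Schur norm. If the first intersection is nonempty, then $(y|z)_v>K_1$. A domain in the second intersection also violates $K_1$-tightness. This proves the first implication.

Suppose $\kappa_v(y,z)=1$. Then $(y|z)_v<K_2$ by Lemma~\ref{germ}. Suppose that some proper domain $U$ cut by $v$ has both $d_U(v,y)>K_1$ and $d_U(v,z)>K_1$, and choose $U$ maximal. Let $U\subsetneq U'\subseteq W$. By (G2), in $\cC(U')$ the boundary $\partial U$ is close to a geodesic from $v$ to $y$ and to a geodesic from $v$ to $z$. If $U'\ne W$, one of these geodesics has length at most $K_1$, by maximality. If $U'=W$, they diverge within $K_2+O(1)$ of $v$. In both cases $d_{U'}(\partial U,v)\le K_3$, provided $K_3$ is large. Thus $U\in F(v,y)\cap F(v,z)$, a contradiction. So $v$ is $K_2$-tight.
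\end{proof}

\section{Triangles}\label{sec:triangles}

\begin{notation}
Let $\sigma$ be a multicurve on $S$, possibly empty. Let $H_\sigma$ be the group of elements of $\Gamma$ that preserve each curve of $\sigma$ and each of its two sides. It preserves each component of the complement of $\sigma$, and it acts freely on $\Gamma$ by left translation. Let $\cA_\sigma\subset\cK$ be the $*$-algebra of $H_\sigma$-invariant kernels supported on finitely many $H_\sigma$-orbits of pairs. Put
\[
\tau_\sigma(T)=\sum_{x\in H_\sigma\backslash\Gamma}T(x,x),\qquad
\|T\|_\sigma^2=\tau_\sigma(T^*T)=\sum_{(x,y)\in H_\sigma\backslash\Gamma^2}|T(x,y)|^2 .
\]
\end{notation}

The functional $\tau_\sigma$ is the usual faithful normal semifinite trace on the commutant of $H_\sigma$. Note that $T_f\in\cA_\emptyset$ and $\|T_f\|_\emptyset=\|f\|_2$.

In this section $\sigma$ is not a pants decomposition, and $W$ is a component of its complement that is not a pair of pants. We keep the notation of Section~\ref{sec:tight}, and write $V=V_W$.

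\subsection{Functions of the three legs}

For a finite nonempty set $I$ of curves put
\begin{gather*}
\kappa_I=\prod_{v\in I}\kappa_v,\qquad
\alpha_I(y)=\min_{v\in I}d(v,y)+V(y),\\
\chi_I(x,y,z)=\kappa_I(x,y)\,\kappa_I(y,z)\,\kappa_I(z,x).
\end{gather*}
We write $\alpha_v$ for $\alpha_{\{v\}}$. For given $x,y,z$, the set of curves $v$ with $\chi_{\{v\}}(x,y,z)=1$ is nonempty, by Propositions~\ref{center} and~\ref{kappa}. Its members are close to all three sides, so its diameter is bounded. By Lemma~\ref{few} its cardinality is bounded too. We therefore restrict attention to sets $I$ of bounded cardinality and diameter, for which $\|\kappa_I\|_\Sch\le C$. Inclusion--exclusion gives
\begin{equation}\label{incl}
\sum_I(-1)^{|I|+1}\chi_I(x,y,z)=1 .
\end{equation}

For a function $F$ on $\bR^3$ define
\[
F^\triangle(x,y,z)=\sum_I(-1)^{|I|+1}\chi_I(x,y,z)\,F\big(\alpha_I(x),\alpha_I(y),\alpha_I(z)\big).
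\]
This function is $H_\sigma$-invariant, and $1^\triangle=1$. The construction treats the three vertices alike, which will let us view the same function from any one of them.

Fix $x\in\Gamma$ and a vertex $p\in\pi_W(x)$. Put
\[
\phi=d(p,\cdot)+V,\qquad r_I=\min_{v\in I}d(p,v),\qquad\Omega_I=\{y:\kappa_I(x,y)=1\}.
\]
The function $\phi$ is admissible, and $\chi_I(x,y,z)=\one_{\Omega_I}(y)\kappa_I(y,z)\one_{\Omega_I}(z)$. We need three observations.
\begin{enumerate}
\item[(a)] For each $r$, a given $y$ lies in at most $C$ of the sets $\Omega_I$ with $r_I=r$. This follows from Lemma~\ref{few}.
\item[(b)] If $y\in\Omega_I$, then $I$ is close to $[p,y]$, and so
\[
\alpha_I(y)-\alpha_I(x)=\phi(y)-V(x)-2r_I+\epsilon_I(y),\qquad|\epsilon_I(y)|\le C .
\]
\item[(c)] If $\chi_I(x,y,z)=1$, then $|r_I-(y|z)_p|\le C_1$, for a constant $C_1$.
\end{enumerate}

For $r=0,1,2,\dots$ and $s,s'\in\bR$ put
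\[
\Delta_r^{s,s'}(y,z)=\sum_{r_I=r}(-1)^{|I|+1}\chi_I(x,y,z)\,e^{is\epsilon_I(y)+is'\epsilon_I(z)},
\]
and let $\Delta_r=\Delta_r^{0,0}$. By (a), (b) and Lemma~\ref{schur},
\begin{equation}\label{noise}
\|\Delta_r\|_\Sch\le C,\qquad\|\Delta_r^{s,s'}-\Delta_r\|_\Sch\le C(|s|+|s'|).
\end{equation}
Summing the first bound over $j$ values of $r$ would cost a factor $j$, exactly cancelling the gain in Proposition~\ref{gain}. The next lemma avoids this loss.

\begin{lem}\label{partial}
The sums $\Theta_r=\sum_{k\le r}\Delta_k$ satisfy $\|\Theta_r\|_\Sch\le C$.
\end{lem}

\begin{proof}
Put $r'=r-C_1-R$. If $r'<R$, the sum has boundedly many terms. Otherwise let $E(y,z)$ be the indicator of the event $G(p,y,r')\cap G(p,z,r')=\emptyset$. By Lemma~\ref{schur}, $\|E\|_\Sch\le C$.

If $E(y,z)=1$, then $(y|z)_p<r-C_1$ by Lemma~\ref{germ}. So $\Theta_r(y,z)=1$, by (c) and \eqref{incl}. If $E(y,z)=0$, then $(y|z)_p\ge r'-R$, so $\Delta_k(y,z)=0$ for $k<r'-R-C_1$. Consequently
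\[
\Theta_r=E+(1-E)\sum_{r'-R-C_1\le k\le r}\Delta_k ,
\]
and the last sum has boundedly many terms.
\end{proof}

For $a\in\bR^3$ let $\operatorname{osc}(a)=\max_ia_i-\min_ia_i$. A \emph{test function} will mean a smooth function on $\bR^3$ that is invariant under translation by multiples of $(1,1,1)$ and vanishes where $\operatorname{osc}\ge4$. Such a function has a representation
\begin{equation}\label{fourier}
F(a)=\iint\hat F(s,s')\,e^{is(a_2-a_1)+is'(a_3-a_1)}\,ds\,ds',
\end{equation}
with $\hat F$ a Schwartz function. We write $F_j(a)=F(a/j)$.

\begin{prop}\label{multiplier}
For a test function $F$, the Schur norm of the kernel $F_j^\triangle(x,\cdot,\cdot)$ is bounded independently of $x$ and of $j\ge1$.
\end{prop}

\begin{proof}
Divide $\Gamma$ into the sets $B_k=\{kj\le\phi<(k+1)j\}$. By (b) the kernel is supported where $|\phi(y)-\phi(z)|\le Cj$, hence on boundedly many block diagonals. So it suffices to treat one block $B_k\times B_{k'}$. Again by (b), on this block only the sets $I$ with $r_I$ in a certain interval $J$ of length at most $Cj$ contribute. Put $\psi=\phi-V(x)$. By \eqref{fourier} and (b), the kernel on the block equals
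\[
\iint\hat F(s,s')\,e^{i(s\psi(y)+s'\psi(z))/j}\sum_{r\in J}e^{-2i(s+s')r/j}\,\Delta_r^{s/j,\,s'/j}(y,z)\,ds\,ds' .
\]
By \eqref{noise}, replacing each $\Delta_r^{s/j,s'/j}$ by $\Delta_r$ changes the inner sum by at most $C(|s|+|s'|)$ in Schur norm. After this replacement, summation by parts and Lemma~\ref{partial} bound its Schur norm by $C(1+|s|+|s'|)$. This bound is integrable against $|\hat F|$.
\end{proof}

\subsection{The cubic inequality}

Let $h\in\cA_\sigma$ and $t\ge1$. For a curve $v$ and $c\in\bR$ let $Q$ be the projection onto $\{|\alpha_v-c|\le3t\}$, and put
\[
h_{v,c}=Q\,(\kappa_v\circ h)\,Q .
\]

\begin{lem}\label{descend}
We have $h_{v,c}\in\cA_{\sigma\cup v}$, and
\[
\Lambda(h_{v,c})\le C\Lambda(h),\qquad\|h_{v,c}\|_{\sigma\cup v}^2\le Ct\,\|h\|_\sigma^2 .
\]
\end{lem}

\begin{proof}
Both $\kappa_v$ and $\alpha_v$ are invariant under the stabilizer of $v$ in $H_\sigma$, in which $H_{\sigma\cup v}$ has index at most $2$. The first inequality follows from \eqref{schurlambda}.

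The $H_{\sigma\cup v}$-orbits of pairs $(y,z)$ map at most two-to-one onto the $H_\sigma$-orbits of triples $(y,z,v')$ with $v'\in H_\sigma v$. For a given pair $(y,z)$, Lemma~\ref{few} shows that at most $Ct$ curves $v'$ satisfy both $\kappa_{v'}(y,z)=1$ and $|\alpha_{v'}(y)-c|\le3t$. This gives the second inequality. It also shows that $h_{v,c}$ is supported on finitely many orbits.
\end{proof}

\begin{prop}\label{cubic}
There is a constant $t_0\ge1$ such that, for self-adjoint $h\in\cA_\sigma$ and $t\ge t_0$,
\[
|\tau_\sigma(h^3)|\le C\Big(t^{-1}\Lambda(h)+t\sup_{v,c}\|h_{v,c}\|\Big)\|h\|_\sigma^2 .
\]
\end{prop}

\begin{proof}
For a function $F$ on $\bR^3$ consider the finite sum
\[
\Sigma(F)=\sum_{(x,y,z)\in H_\sigma\backslash\Gamma^3}F^\triangle(x,y,z)\,h(x,y)\,h(y,z)\,h(z,x).
\]
Then $\Sigma(1)=\tau_\sigma(h^3)$, and $\Sigma(F)$ is unchanged when the variables of $F$ are permuted cyclically. Let $x$ run over representatives of $H_\sigma\backslash\Gamma$, and regard $h(x,\cdot)$ and $h(\cdot,x)$ as vectors in $\ell^2(\Gamma)$. This gives
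\begin{equation}\label{base}
|\Sigma(F)|\le\|h\|_\sigma^2\,\sup_x\|F^\triangle(x,\cdot,\cdot)\circ h\| .
\end{equation}

Fix a test function $F^0$ that equals $1$ where $\operatorname{osc}\le1$ and vanishes where $\operatorname{osc}\ge2$. By a partition of unity,
\[
F^0(a/2)-F^0(a)=F^1(a)+F^2(a)+F^3(a),
\]
where $F^i$ is a test function on whose support the two coordinates other than $a_i$ differ by at least $1/2$. Then
\[
1=F^0_t+\sum_{j=t,2t,4t,\dots}\big(F^1_j+F^2_j+F^3_j\big).
\]

Consider $F^1_j$. If $(F^1_j)^\triangle(x,y,z)\ne0$, then $j/2\le|\alpha_I(y)-\alpha_I(z)|\le4j$ for some $I$ with $y,z\in\Omega_I$. By (b), if $t_0$ is large, this forces $j/4\le|\phi(y)-\phi(z)|\le5j$. Propositions~\ref{gain} and~\ref{multiplier}, together with \eqref{base}, give
\[
|\Sigma(F^1_j)|\le Cj^{-1}\Lambda(h)\|h\|_\sigma^2 .
\]
The same bound holds for $F^2_j$ and $F^3_j$ by cyclic symmetry. The sum over $j$ is at most $Ct^{-1}\Lambda(h)\|h\|_\sigma^2$.

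It remains to treat $F^0_t$. Fix $x$. Put
\[
\Omega_I'=\{y\in\Omega_I:|\alpha_I(y)-\alpha_I(x)|\le2t\}.
\]
By (a) and (b), each point lies in at most $Ct$ of these sets. For each $I$ choose $v\in I$, and put $c=\alpha_I(x)$. If $t_0$ is large, then $\Omega'_I\subset\{|\alpha_v-c|\le3t\}$. So the term indexed by $I$ in $(F^0_t)^\triangle(x,\cdot,\cdot)\circ h$ equals $\pm\,m_I\circ h_{v,c}$, where
\[
m_I(y,z)=\one_{\Omega_I'}(y)\,\one_{\Omega'_I}(z)\,\kappa_I(y,z)\,F^0_t\big(\alpha_I(x),\alpha_I(y),\alpha_I(z)\big).
\]
By \eqref{fourier}, $\|m_I\|_\Sch\le C$. Lemma~\ref{schur} bounds the norm of the sum over $I$ by $Ct\sup_{v,c}\|h_{v,c}\|$, and \eqref{base} completes the proof.
\end{proof}

\section{Application to mapping class groups}\label{sec:main}

We first show that a cubic inequality controls the operator norm. The argument is De Giorgi's iteration \cite{DG}, applied to spectral projections.

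\begin{lem}\label{iteration}
Let $0<\eta\le1$. Suppose that
\[
|\tau_\sigma(h^3)|\le A\,\Lambda(h)^{1-\eta}\|h\|_\sigma^{2+\eta}
\]
for all self-adjoint $h\in\cA_\sigma$. Put $\theta=\eta/(1+\eta)$. Then
\[
\|T\|\le A'\,\Lambda(T)^{1-\theta}\|T\|_\sigma^{\theta}\quad\text{for all }T\in\cA_\sigma,
\]
where $A'$ depends only on $A$ and $\eta$.
\end{lem}

\begin{proof}
By taking real and imaginary parts and rescaling, we may assume that $T$ is self-adjoint, that $\|T\|=1$, and that $1$ lies in the spectrum of $T$. Note that $\Lambda(T)\ge1$.

A polynomial $P$ extends from $[-1,1]$ to a function supported in $[-2,2]$ with comparable $C^2$ norm. Since $\|[D_g,e^{isT}]\|\le|s|\,\|[D_g,T]\|$, Fourier inversion gives
\[
\Lambda(P(T))\le C\|P\|_{C^2[-1,1]}\,\Lambda(T).
\]
Let $\Phi$ be a smooth real function with $\Phi(0)=0$. Approximate it in $C^2[-1,1]$ by real polynomials $P$ with $P(0)=0$. Then $P(T)\in\cA_\sigma$, and $P(T)\to\Phi(T)$ both in norm and for $\|\cdot\|_\sigma$. So the hypothesis yields
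\begin{equation}\label{functional}
|\tau_\sigma(\Phi(T)^3)|\le CA\big(\|\Phi\|_{C^2}\Lambda(T)\big)^{1-\eta}\|\Phi(T)\|_\sigma^{2+\eta}.
\end{equation}

For $k\ge1$ put $E_k=\frac34-2^{-k-1}$ and $b_k=\tau_\sigma(\one_{[E_k,1]}(T))$. Choose $\Phi$ with $0\le\Phi\le1$ that vanishes on $[-1,E_k]$, equals $1$ on $[E_{k+1},1]$, and has $\|\Phi\|_{C^2}\le C4^k$. Then \eqref{functional} gives
\[
b_{k+1}\le B\,4^k\,b_k^{1+\eta/2},\qquad\text{where }B=CA\Lambda(T).
\]
Suppose that $4Bb_1^{\eta/2}\le4^{-2/\eta}$. By induction, $b_k\le4^{-2(k-1)/\eta}b_1$ for all $k$. Thus $\one_{[3/4,1]}(T)$ has trace zero, which is impossible because the trace is faithful.

Hence $4Bb_1^{\eta/2}>4^{-2/\eta}$. Since $b_1\le4\|T\|_\sigma^2$, we obtain $1\le A''\Lambda(T)\|T\|_\sigma^\eta$, with $A''$ depending only on $A$ and $\eta$. By homogeneity this says $\|T\|^{1+\eta}\le A''\Lambda(T)\|T\|_\sigma^\eta$.
\end{proof}

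The induction starts from pants decompositions, whose stabilizers are virtually abelian.

\begin{lem}\label{pants}
Let $\sigma$ be a pants decomposition and $\theta=1/(\xi+1)$. Then $\|T\|\le C\Lambda(T)^{1-\theta}\|T\|_\sigma^\theta$ for all $T\in\cA_\sigma$.
\end{lem}

\begin{proof}
Let $\tw_v$ denote the Dehn twist about $v$. Fix $n_0\ge1$ such that the $n_0$-th power of every Dehn twist lies in $\Gamma$. The elements $\tw_v^{n_0}$, for $v\in\sigma$, generate a subgroup $Z\cong\bZ^\xi$ of bounded index in $H_\sigma$.

We identify $v$ with its annulus. Up to a uniformly bounded additive error, $\cC(v)$ is a line, $\tw_v$ acts on it as the unit translation, and products of twists about the other curves of $\sigma$ act trivially \cite{MM2}. So we can choose representatives of the $Z$-orbits in $\Gamma$ whose projections to each $\cC(v)$ lie in a fixed ball of radius $C$. Sending these representatives to $0$ defines a $Z$-equivariant map $\nu=(\nu_v):\Gamma\to\bZ^\xi$, and $n_0\nu_v$ is the coordinate on the line $\cC(v)$ up to $O(1)$.

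Taking $p$ far out along this line in either direction, we see from Definition~\ref{detect} that the $2\xi$ functions $V_v\pm n_0\nu_v$ are admissible. Let $\phi$ be one of them. Fix a smooth function $\beta:\bR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put
\[
m_j(y,z)=\beta\big((\phi(y)-\phi(z))/j\big).
\]
These kernels have uniformly bounded Schur norms, and $m_j\circ T=T$ for large $j$. Proposition~\ref{gain}, applied to $m_{2j}-m_j$ for $j=t,2t,\dots$, gives $\|T-m_t\circ T\|\le C\Lambda(T)/t$.

Apply the $2\xi$ multipliers $m_t$ in succession, using \eqref{schurlambda}. We obtain a kernel $T'$ with $\|T-T'\|\le C\Lambda(T)/t$ and $|T'(y,z)|\le|T(y,z)|$, which is supported where $\|\nu(y)-\nu(z)\|_\infty\le2t$. For $t\ge1$ it is a sum of at most $Ct^\xi$ block diagonals with respect to the fibres of $\nu$. Each fibre is a fundamental domain for $Z$, so each block has Hilbert--Schmidt norm at most $C\|T\|_\sigma$. Therefore
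\[
\|T\|\le C\big(t^{-1}\Lambda(T)+t^\xi\|T\|_\sigma\big)\qquad(t\ge1).
\]
If $\Lambda(T)\ge\|T\|_\sigma>0$, take $t=(\Lambda(T)/\|T\|_\sigma)^\theta$. Otherwise use $\|T\|\le\Lambda(T)$.
\end{proof}

\begin{prop}\label{induction}
For each $k\in\{0,\dots,\xi\}$ there is $\theta_k\in(0,1)$, depending only on $k$ and $\xi$, such that
\[
\|T\|\le C\Lambda(T)^{1-\theta_k}\|T\|_\sigma^{\theta_k}
\]
for every multicurve $\sigma$ with $k$ components and every $T\in\cA_\sigma$.
\end{prop}

\begin{proof}
We argue by downward induction. The case $k=\xi$ is Lemma~\ref{pants}. Let $k<\xi$, put $\theta=\theta_{k+1}$, and let $h\in\cA_\sigma$ be self-adjoint and nonzero. The inductive hypothesis and Lemma~\ref{descend} give
\[
\|h_{v,c}\|\le Ct\,\Lambda(h)^{1-\theta}\|h\|_\sigma^\theta .
\]
So by Proposition~\ref{cubic}, for $t\ge t_0$,
\[
|\tau_\sigma(h^3)|\le C\big(t^{-1}\Lambda(h)+t^2\Lambda(h)^{1-\theta}\|h\|_\sigma^\theta\big)\|h\|_\sigma^2 .
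\]
Put $\eta=\theta/3$ and $t=(\Lambda(h)/\|h\|_\sigma)^{\eta}$. If $t\ge t_0$ we obtain
\[
|\tau_\sigma(h^3)|\le C\Lambda(h)^{1-\eta}\|h\|_\sigma^{2+\eta}.
\]
If $t<t_0$, the same inequality follows from $|\tau_\sigma(h^3)|\le\Lambda(h)\|h\|_\sigma^2$. Lemma~\ref{iteration} now gives the assertion, with $\theta_k=\eta/(1+\eta)$.
\end{proof}

Take $\sigma=\emptyset$, $T=T_f$ and $\theta=\theta_0$. Proposition~\ref{induction} reads
\[
\|\lambda_f\|\le C\big(\|\lambda_f\|+L_D(f)\big)^{1-\theta}\|f\|_2^\theta .
\]
If $\|\lambda_f\|\le L_D(f)$, this gives $\|\lambda_f\|\le CL_D(f)^{1-\theta}\|f\|_2^\theta$. Otherwise it gives $\|\lambda_f\|\le C\|f\|_2$. This proves Theorem~\ref{GN}, and with it Theorem~\ref{main}. The recursion yields $1/\theta=3^\xi(\xi+\frac32)-\frac12$, which we have made no attempt to improve.
\qed

\section{On lengths that detect subsurfaces}\label{sec:lengths}

To prove Proposition~\ref{examples} we go to infinity in one curve graph while staying bounded in all the others. The following standard construction does this.

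\begin{lem}\label{axis}
For each domain $W$ there are elements $w_k\in\Gamma$, for $k\in\bZ$, that preserve $W$ and have these properties: $w_0=e$, the map $k\mapsto\pi_W(w_k)$ is a quasi-geodesic, and
\[
\sup_k\,\sup_{U\ne W}d_U(e,w_k)<\infty .
\]
\end{lem}

\begin{proof}
Choose $\psi\in\Gamma$ supported in $W$. We take a power of the Dehn twist if $W$ is an annulus, and an element that is pseudo-Anosov on $W$ otherwise. The orbit of $\psi$ in $\cC(W)$ is a quasi-geodesic \cite{MM1, MM2}.

If $U\subsetneq W$, then by (G2) only a bounded stretch of this orbit contributes to $d_U(e,\psi^k)$. Each step contributes at most $\sup_{U'}d_{U'}(e,\psi)<\infty$. If $\partial W$ cuts $U$, then $d_U(\psi^k,\partial W)=d_{\psi^{-k}U}(e,\partial W)$ is bounded. If $U$ is disjoint from $W$ and is not an annulus about a component of $\partial W$, then the powers of $\psi$ move points of $\cC(U)$ by a bounded amount.

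For non-annular $W$ there remain the annuli about $\partial W$. Multiply $\psi^k$ by powers of the twists about $\partial W$, taken in $\Gamma$, so as to make these projections bounded too. This changes the other projections by a bounded amount.
\end{proof}

Fix such a sequence for each $W$ in a finite set of representatives of the $\Gamma$-orbits of domains.

\begin{lem}\label{sufficient}
Let $\Lth$ be a proper length function, and let $V_W$ be functions with $V_{gW}(gx)=V_W(x)$ for all $g\in\Gamma$. Suppose that for each representative $W$ and each $x\in\Gamma$,
\begin{equation}\label{far}
\Lth(w_k^{-1}x)=d_W(w_k,x)+V_W(x)+O(1)\quad\text{for all large }|k|,
\end{equation}
where the error bound does not depend on $x$. Then $\Lth$ detects subsurfaces.
\end{lem}

\begin{proof}
The stabilizer of $W$ in $\Gamma$ acts coboundedly on $\cC(W)$. So by equivariance we may assume that $W$ is a representative and that $p$ is within $O(1)$ of $\pi_W(e)$. Then $p$ is close to a geodesic from $\pi_W(w_{-k})$ to $\pi_W(w_k)$. By hyperbolicity, for every $x$ one of the Gromov products $(x|w_{\pm k})_p$ is $O(1)$. Hence
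\[
\max_\pm\big(d_W(w_{\pm k},x)-d_W(w_{\pm k},p)\big)=d_W(p,x)+O(1).
\]
Given a finite set $E$, take $g_1=w_k$ and $g_2=w_{-k}$, with $k$ so large that \eqref{far} holds on $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
Both formulas clearly define length functions. The second is proper by the Masur--Minsky distance formula \cite[theorem 6.12]{MM2}. For fixed $x$ and large $|k|$, Lemma~\ref{axis} shows that $\sup_Ud_U(w_k,x)$ is attained at $U=W$. So \eqref{far} holds for the second length, with $V_W=0$.

For the first length we recall what is needed from theorems A, B and C and section~4 of \cite{BBF}. The domains are divided into finitely many classes $\mathbf Y^i$, which are permuted by $\Mod(S)$. Any two members of a class overlap. The factor $X_i$ is hyperbolic, and is the union of totally geodesic copies of the graphs $\cC(U)$, for $U\in\mathbf Y^i$, joined by edges. The nearest point projection of $\cC(U')$ to $\cC(U)$ is uniformly close to $\pi_U(\partial U')$. Two points of $X_i$ whose projections to every $\cC(U)$ with $U\in\mathbf Y^i$ are less than $K-O(1)$ apart are at bounded distance from each other. Orbit maps to $X$ are quasi-isometric embeddings, so $\Lth$ is bi-Lipschitz equivalent to word length.

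A change of $o$ alters $\Lth$ by a bounded amount. So we may take the coordinates of $o$ to be vertices of curve graphs, chosen independently of $K$. Write $x_i$ for the $i$-th coordinate of $xo$. For $U\in\mathbf Y^i$, the projection of $x_i$ to $\cC(U)$ is then uniformly close to $\pi_U(x)$. For $W\in\mathbf Y^i$ put
\[
V_W(x)=d_{X_i}\big(x_i,\cC(W)\big).
\]
This family of functions is equivariant.

Let $W\in\mathbf Y^i$ be a representative. Since $w_k$ preserves $W$, the number $V_W(w_k)$ does not depend on $k$. Since $\cC(W)$ is convex in the hyperbolic space $X_i$, we get
\[
d_{X_i}\big((w_k)_i,x_i\big)=d_W(w_k,x)+V_W(x)+O(1).
\]
For fixed $x$ this tends to infinity with $|k|$.

Take $K$ sufficiently large compared with the finitely many bounds in Lemma~\ref{axis}. Then for $i'\ne i$ the points $(w_k)_{i'}$ stay in a bounded subset of $X_{i'}$. Because $q>1$, it follows that for fixed $x$
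\[
d_q(w_ko,xo)-d_{X_i}\big((w_k)_i,x_i\big)\longrightarrow0\quad\text{as }|k|\to\infty .
\]
This proves \eqref{far}, and Lemma~\ref{sufficient} applies.
\end{proof}

The last step is where $q=1$ is excluded. For the sum metric, as for a word metric, moving the base point to infinity in one factor does not suppress the others.

\end{document}
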